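# The exact reversal barrier of smooth ferromagnetic Ising grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetization reversal at low temperature in a planar Ising grain with a free boundary. The grain is a disk, or any other smooth strictly convex shape. For every field, and for all large sizes outside a set of density zero, we compute the activation energy exactly. It does not depend on the shape, equals $4J^2/h+O(h)$ in weak fields, jumps at $h=J,J/2,J/3,\dots$, and vanishes exactly when $h\ge 2J$. Exceptional sizes do exist: certain disks whose radii solve a Pell equation have a lower barrier. For $h<J$ the logarithm of the switching time has a Gumbel limit, not a Gaussian one. We also obtain the limiting master curve of the switching field, which has infinitely many plateaus.

**Contents.** 1 Switching time. 2 Switching field. 3 Conclusion.

---

A small magnetic grain in an opposing field reverses by thermal activation, and the reversal usually begins at its surface. Mélin [1] simulated this process in an Ising disk with a free boundary, a shape chosen to suppress nucleation at corners. He reported a Gaussian law for the logarithm of the switching time $\tau$. Its mean and variance appeared to diverge as $T\to0$, unless the field exceeded an undetermined threshold $h^*$. He also fitted a phenomenological master curve to the switching field.

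Exact results are known in simpler geometries. On the torus the barrier is $8J^2/h+O(J)$ in our units. It was computed by Neves and Schonmann [2], and the prefactor by Bovier and Manzo [3]. The closest work is that of Cirillo and Lebowitz [4], who showed that a square with a free boundary reverses from a corner, with barrier $2J^2/h+O(J)$. They noted that a general domain should nucleate wherever the cost is least, but did not solve that minimization. Circular grains were treated by droplet theory and simulation in [5].

The difficulty with a curved boundary is that it contains lattice staircases of every slope. We solve the minimization over all of them.

Let $\Omega\subset\mathbb R^2$ be compact and strictly convex, with $C^1$ boundary and with $0$ in its interior. The grain is $V=\mathbb Z^2\cap R\Omega$. Its energy is
$$H=-J\sum_{\langle z,z'\rangle\subset V}\sigma_z\sigma_{z'}-h\sum_{z\in V}\sigma_z,\qquad J,h>0 .$$
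All spins start at $-1$, and each flips at the Metropolis rate $\min(1,e^{-\Delta H/T})$. We identify a configuration with its set $A$ of plus spins. Then $H(A)-H(\emptyset)=2JF(A)$, where
$$F(A)=|\partial A|-\theta|A|,\qquad \theta=h/J,$$
and $\partial A$ is the set of edges between $A$ and $V\setminus A$.

The switching time $\tau$ is the first time at which $|A|\ge|V|/2$. A *path* is a sequence of single flips, and its *height* is the maximum of $F$ along it. For $h<J$, the *barrier* is $2J$ times the least height of a path from $\emptyset$ to $\{F<0\}$.

For a primitive vector $\xi\in\mathbb Z^2$, the *facet* in direction $\xi$ is the set of sites of $V$ that maximize $\xi\cdot z$. We call $R$ *$M$-regular* if $R\ge M$ and every facet with $|\xi|\le M$ either has at least $M$ sites, or is a single site and has $|\xi|\in\mathbb N$. For each $M$ the irregular $R$ have density zero. For the disk, only $O(\log X)$ integers $R\le X$ are irregular (Section 1.1).

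Put $L=2/\theta$, $k=\lfloor L\rfloor$, $b=\lceil1/\theta\rceil$, and
$$\varphi(n)=2n+1-\theta\,\frac{n(n+1)}2,\qquad W_d=\varphi(k),\qquad W_a=3b-1-\theta(b^2-b+1).$$
Define $\Gamma(h)=2JW$ by
$$W=\begin{cases}\min(W_a,W_d),&0<\theta\le 2/3,\\ \max(7-6\theta,\;4-2\theta),&2/3<\theta<1,\\ 2-\theta,&1\le\theta<2,\\ 0,&\theta\ge2.\end{cases}\tag{1}$$

**Theorem 1.** *Fix $\Omega$, $J$ and $h$. There is an $M$ such that the following hold for every $M$-regular $R$.*

*(a) If $h<J$, the barrier equals $\Gamma(h)$.*

*(b) As $T\to0$, $\langle\tau\rangle\sim\kappa\,e^{\Gamma(h)/T}$ for some $\kappa=\kappa(V,\theta)>0$, and the variance of $\ln\tau$ stays bounded. In particular $h^*=2J$.*

*(c) If $h<J$, then $\tau/\langle\tau\rangle$ converges in law to a unit exponential as $T\to0$, and the variance of $\ln\tau$ tends to $\pi^2/6$.*

With $x=b-1/\theta\in[0,1)$, we have the identities
$$\varphi(n)=L+\frac{(L-n)(1-L+n)}{L},\qquad W_a=L+x+\theta(x-x^2-1).\tag{2}$$
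So $\varphi$ is largest over the integers at $n=k$, and $L-\theta\le W\le L+\theta/8$ for $\theta\le2/3$.

Section 1 proves Theorem 1 and shows that the regularity assumption cannot be dropped. Section 2 treats the second protocol of [1], in which the field increases linearly in time.

## 1 Switching time

Adding a site $z$ to $A$ changes $|\partial A|$ by $\deg z$ minus twice the number of neighbours of $z$ in $A$. We call the addition *free* if this change is at most $0$. The change decreases as $A$ grows, so $F$ is submodular:
$$F(A\cup B)+F(A\cap B)\le F(A)+F(B).\tag{3}$$

### 1.1 The free boundary at the lattice scale

Write sites as $(x,j)$, with the row index $j$ increasing downwards. There are three kinds of *model domain*.

- The *flat edge* is $\{j\ge0\}$, possibly with one extra site $(0,-1)$, called the *tip*.
- The *kink* is $\{j\ge1\}\cup\{(x,0):x\le0\}$.
- A *staircase* is $\{x\le r_j\}$, where the integers $r_j$ increase strictly and
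$$r_j=\rho j+\alpha-e_j,\qquad \rho\ge1,\quad 0\le e_j\le1 .$$
Of the lattice points on the line $x=\rho j+\alpha$, it must contain none, all, or a half-line. When $\rho=u/v$ in lowest terms with $v\ge3$, it may instead contain exactly one.

Note that $e_j\in\{0,1\}$ exactly when the line has a lattice point in row $j$. That point belongs to the staircase when $e_j=0$. In every model domain, a site with an upper neighbour has degree 4, and every site except the tip has degree at least 2.

**Lemma 2.** *For each $K$ there is an $M$ with the following property. If $R$ is $M$-regular, then in every box of radius $K$ centred at a site, $V$ agrees with a model domain up to a lattice symmetry.*

*Proof.* Because $\partial\Omega$ is $C^1$, we have the following fact.

(∗) A chord of $R\Omega$ at a fixed positive distance from a parallel tangent has length tending to infinity with $R$.

Take $M_i$-regular sizes with $M_i\to\infty$, and arbitrary centres. Along a subsequence the recentred grains converge in every finite box to a set $U$. It suffices to show that $U$ is $\mathbb Z^2$ or a model domain.

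If $U\ne\mathbb Z^2$, the recentred sets $R_i\Omega$ converge, along a further subsequence, to a half-plane. Then $U$ consists of the lattice points of the open half-plane together with an interval $I$ of the lattice points on its edge.

Suppose the edge has a primitive normal $\xi\in\mathbb Z^2$ and $I$ is finite and nonempty. By (∗), $I$ is eventually the facet in direction $\xi$. By regularity it is a single site and $|\xi|\in\mathbb N$. So either $\xi$ is an axis direction, or its coordinates are the legs of a Pythagorean triple and are at least 3 in absolute value.

After a lattice symmetry, $U$ is therefore a flat edge, a kink, or of the form $\{x\le r_j\}$ with $\rho\ge1$. The $r_j$ can fail to increase strictly only if $\rho=1$ and $I$ is a half-line. In that case a diagonal reflection turns the single increment 0 into an increment 2. ∎

In particular $V$ is connected for large $M$. Indeed, every site is joined inside its box to a site at distance more than 2 from the boundary, and such sites are joined to one another by convexity.

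We now count the irregular sizes. By (∗), a facet of bounded size forces the fractional part of $R\max_{z\in\Omega}\xi\cdot z$ to be $o(1)$. This gives density zero.

For the unit disk, a bounded facet at large $R$ lies on the line $\xi\cdot z=N$, where $N=\lfloor R|\xi|\rfloor$ and $0\le R^2|\xi|^2-N^2\le C(M)$. Let $R$ be an integer. If $|\xi|\in\mathbb N$, the line is tangent and the facet is a single site, which is allowed. Otherwise $(N,R)$ solves one of finitely many generalized Pell equations, each of which has $O(\log X)$ solutions with $R\le X$.

### 1.2 Two reversal paths

By strict convexity and smoothness, the outer normal near the facet in direction $\xi$ tends to $\xi/|\xi|$. For large $M$, the limit argument above therefore gives the following picture.

- The top row of $V$, or the second row if the top one is a tip, is long. At each of its ends $V$ looks like a kink.
- At the upper end of the diagonal facet, $V$ looks like the staircase with increments $\dots,1,1,2,1,1,\dots$.

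**The axial path** ($\theta<2$). Let the long row have $m$ sites. A rectangle with $a<m$ columns and $n$ rows, placed at one end of that row, has $F=a+2n-1-\theta an$.

Build a $b\times b$ square there, row by row. While row $n+1\le b$ is being added,
$$F\le b+2n+1-\theta(bn+1)\le W_a .$$
Next add columns of height $b$, each from the top. While column $a+1>b$ is being added,
$$F\le a+2b-\theta(ab+1)\le W_a+1-\theta b\le W_a .$$
The last column adds no perimeter, because its top site has degree 2. So the same bound, with $a=m$, covers the addition of one more full row. After that row, $F\le2b-\theta m<0$.

If there is a tip, add it just before the site beneath it; the bounds still hold. The path has height at most $W_a$.

**The diagonal path** ($\theta<1$). Starting in the row with increment 2, add left-aligned rows of lengths $2,3,4,\dots$, each from left to right and ending at the boundary. The first row gives the energies $2-\theta$ and $3-2\theta$, both below $\varphi(2)$. For $n\ge2$, the first site of row $n$ brings $F$ to $\varphi(n)$, and the other sites of the row are free. Since $\varphi(n)\to-\infty$, the path reaches $\{F<0\}$, and its height is $W_d$.

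For $2/3<\theta<1$ we fill the first two rows in another order. First build the three-site triangle at their right end, then add the left column from the top. The energies are $2-\theta$, $4-2\theta$, $4-3\theta$, $5-4\theta$, $5-5\theta$. The later maximum is $\varphi(3)=7-6\theta$.

So for every $\theta<2$ some path from $\emptyset$ to $\{F<0\}$ has height at most $W$.

### 1.3 Lower bound along an edge of arbitrary slope

**Proposition 3.** *Let $\theta<1$. There is a $K=K(\theta)$ such that, in every model domain, every increasing path $\emptyset=A_0\subset\dots\subset A_t$ with $t\ge1$ and height less than $W$ satisfies $t<K$ and $F(A_t)>0$.*

The proof occupies this subsection. Note that $b\ge2$ and $W\le W_a$. Put $\delta=1-\theta(b-1)>0$. For positive integers $a,n$,
$$\min(a,n)\le b-1\quad\Longrightarrow\quad a+2n-1-\theta an\ \ge\ \delta\max(a,n)\ \ge\ \delta an/b.\tag{4}$$

**The flat edge.** Delete the tip, if any, from the domain and from the path. This raises $F$ by at most $\theta$, so the height remains below $W_a+1$.

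A set meeting $a$ columns and $n$ rows now has perimeter at least $a+2n$. Suppose that $a,n\ge b$ at some time, and take the first such time. The new site is alone in its row with $n=b$, or alone in its column with $a=b$. Hence
$$F\ge a+2b-\theta\big(a(b-1)+1\big)\quad\text{or}\quad F\ge b+2n-\theta\big(n(b-1)+1\big).$$
Both bounds are at least $W_a+1$, a contradiction.

So (4) applies throughout, and $F\ge1+\delta|A|/b$ for each nonempty set $A$ on the path. Restoring the tip lowers $F$ by at most $\theta$, and the tip alone has $F=1-\theta$. Both claims follow.

**Compression.** In the kink and the staircases, the top of a column is level with the top of the next column on its right, or one row higher. Call a set *compressed* if its sites in each column are the topmost sites of that column. Compression is a standard isoperimetric device [6]. We check that it does not increase the perimeter here.

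Let $A$ have $n_x$ sites in column $x$. Let $\epsilon_x=1$ if column $x$ is higher than column $x+1$ and its top site lies in $A$, and let $\epsilon_x=0$ otherwise. There are at least $|n_x-\epsilon_x-n_{x+1}|$ boundary edges between these two columns, with equality for compressed sets. Compression changes $\epsilon_x$ only if $A$ meets the column and misses its top. In that case it also removes a vertical boundary edge from the column, which pays for the change.

Compression maps increasing paths to increasing paths. We may therefore assume that every $A_i$ is compressed. For compressed sets,
$$\text{adding a site in an empty row raises the perimeter by at least }2.\tag{5}$$
Indeed, the site either has no neighbour in the set, or has degree 4 and exactly one such neighbour.

Let $C$ be connected and compressed, with $a$ columns and $n$ rows. Its *hull* consists of all sites in those columns down to its lowest row. Let $c\le\min(a,n)$ be the number of rows of the domain whose right end lies in the hull; these are the top $c$ rows of the hull. Counting edges row by row and column by column gives
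$$|\partial C|\ge a+2n-c,\tag{6}$$
with equality for the hull. So passing to the hull does not increase $F$.

The sites of a row that have no upper neighbour form its *terrace*. In a staircase the terrace lengths $r_j-r_{j-1}$ take at most two values, and these are consecutive. So either all terraces have length at least $b$, or all have length at most $b$. The kink belongs to the first case.

**Long terraces.** If $c\ge2$, the top row of the hull has at most $a-(c-1)b$ sites. Hence $|C|\le an-(c-1)_+b$, and $a-c\ge b-1$ when $c\ge2$. With (6) this gives
$$F(C)\ge a+2n-1-\theta an,\tag{7}$$
$$|C|\le n(a-c+1)\le n+(b-1)(|\partial C|-2n)\qquad\text{if }n\le b-1,\tag{8}$$
$$|\partial C|\ge3b-1\qquad\text{if }a,n\ge b.\tag{9}$$

Following the bootstrap idea of [2], let $B_i$ be obtained from $A_i$ by repeatedly making all free additions that keep the set compressed. Such an addition remains available in any compressed superset that lacks the site. So this closure is well defined and monotone. It is finite by (5) and (6), and $F(B_i)\le F(A_i)$.

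Let $z$ be the site added to $A_i$. If $z\in B_i$, then $B_{i+1}=B_i$. Otherwise $B_{i+1}$ is the closure of $B_i\cup\{z\}$, and
$$\Delta:=|\partial(B_i\cup\{z\})|-|\partial B_i|\ge1,\qquad F(B_i\cup\{z\})\le F(A_{i+1})<W_a .\tag{10}$$

Suppose $B_{i+1}$ is the first of these sets to have a component $C$ with at least $b$ rows. Let $P=|\partial(B_i\cup\{z\})|$, and let $N$ be the sum of the row counts of the components of $B_i$. By (5), either $N\ge b$, or $N=b-1$ and $\Delta\ge2$. In both cases, summing (8) over the components gives
$$|B_i|\le N+(b-1)(P-\Delta-2N)\le(b-1)(P-2b+1).$$
If $C$ had at least $b$ columns, then $P\ge|\partial C|\ge3b-1$ by (9). This would give
$$F(B_i\cup\{z\})\ge P-\theta-\theta(b-1)(P-2b+1)\ge W_a,$$
contrary to (10).

So every component of $B_{i+1}$ has $\min(a,n)\le b-1$, and has positive energy by (4) and (7). Over $a\le b-1$ and $n\ge b$, the right side of (7) is smallest at $(a,n)=(b-1,b)$. Hence $F(B_{i+1})\ge F(C)\ge W_a-1+\theta$. By (10), the closure can never change again.

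In all cases, then, every component of $B_t$ satisfies the hypothesis of (4). Thus $W>F(A_t)\ge F(B_t)\ge\delta t/b$, which proves both claims.

**Short terraces.** We shall find an integer $n\le k$ such that
$$F(C)+2-\theta\ge W\quad\text{for every hull }C\text{ with }n\text{ rows}.\tag{11}$$

To see that this suffices, take a hull with $m\le n$ rows whose top $c$ rows have lengths $a_1,\dots,a_c$. Its energy is
$$G(m)=a+2m-c-\theta\Big(\sum_{j\le c}a_j+(m-c)a\Big).$$
Extending the hull downwards leaves $a$, $c$ and the $a_j$ unchanged. The function $G$ is affine with $G(0)\ge0$, so (11) gives $G(m)\ge(m/n)(W-2+\theta)>0$.

Now sum over components. A nonempty compressed set meeting at most $n$ rows has $F>0$, and one meeting exactly $n$ rows has $F\ge W-2+\theta$. By (5) the path never meets $n+1$ rows. Its sets therefore meet at most $nb$ columns, and $t\le n^2b$.

When $\theta n\ge1$, it is enough to prove (11) for hulls whose columns lie under a *run* of $c$ consecutive complete terraces, with $1\le c\le n$. Indeed, completing the top terrace changes $F$ by at most $1-\theta n\le0$ per column. The columns under an incomplete last terrace all contribute equally. So we can either delete them or complete that terrace without increasing $F$.

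Let $2/3<\theta<1$, so that terraces have length 1 or 2. For $n=2$, the runs $(1)$, $(2)$, $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$ give
$$F+2-\theta=6-3\theta,\quad7-5\theta,\quad6-4\theta,\quad7-5\theta,\quad7-6\theta,\quad8-7\theta .$$
All are at least $7-6\theta$. For $n=1$, every hull has $F+2-\theta\ge4-2\theta$. One of these two choices of $n$ gives (11).

From now on $\theta\le2/3$, so $k\ge3$. Put $f=L-k$. Number the rows of a run $1,\dots,c$, so that $a_j=r_j-r_0$ and its length is $a=a_c$. Define
$$w=2n+2-c,\qquad D=a-2-\sum_{j=1}^{c-1}(a_j+a_{c-j}-a).$$
Then $2(|C|+1)=aw-D$, and so
$$F(C)+2-\theta=L+\frac{D-(a-L)(w-L)}{L}.$$
By (2), this is at least $W_d$ exactly when
$$D\ge(a-L)(w-L)+f(1-f).\tag{12}$$

Each summand in $D$ is an integer, and equals $e_0+e_c-e_j-e_{c-j}$. It can equal 2 only if $e_0=e_c=1$ and $e_j=e_{c-j}=0$. The staircase then contains exactly one point of its line, and $j=c/2$. We call such a run *special*. It has $c=2gv$ and $a=2gu$ for some integer $g\ge1$. We need three facts.

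- **(i)** $D\ge a-c-1$ for a run that is not special, and $D\ge a-c-2$ for a special run.
- **(ii)** $D\ge0$ unless $a=c=1$. This follows from (i) when $a>c$, and $D=a-2$ when $a=c$.
- **(iii)** A run of $c$ terraces has length within 1 of $\rho c$. If two such runs differ in length by 2, the longer one has $D\ge a-2$.

For the last statement, the longer run has $(e_0,e_c)=(1,0)$ and the shorter has $(0,1)$. So the staircase contains exactly one point of its line. In the longer run every summand is then less than 1, hence at most 0.

We now choose $n$. Let $s$ be the smallest integer with $s\ge3$ and $s\equiv k\pmod2$ such that either $s=k$, or every run of $s$ terraces has length at least $k+1$. Put $n=(k+s-2)/2$. Then $\theta n>1$, $n<k$ and $w=k+s-c$.

*Case 1: $c\ge s$.* Since $c\le n$, we have $s<k$. So $a\ge k+1$ and $w\le k$. The right side of (12) is at most 0, and (ii) applies.

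*Case 2: $c<s$ and $a\le k$.* Now $w\ge k+1$, and the right side is again at most 0. If $a=c=1$, then $D=-1$, while $(L-1)(w-L)\ge2$. So (12) holds in that case too.

*Case 3: $c<s$ and $a\ge k+1$.* Write $a=k+1+i$ and $c=s-1-j$, with $i,j\ge0$. The right side of (12) is
$$ij+(i+j+1)(1-f)\le(i+1)(j+1).$$

Suppose first that $i,j\ge1$.

- If $s\ge5$, some run of $s-2$ terraces has length at most $k$, by the minimality of $s$. Fact (iii) then forces $i=j=1$ and gives $D\ge k\ge5$.
- If $s\le4$, then $c\le2$ and $a\le cb$, where $2b\le k+2$. This forces $s=4$, $i=j=1$ and the run $(b,b)$. It has $D=a-2=k\ge4$.

So (12) holds when $i,j\ge1$.

Suppose next that $ij=0$. Since $a-c-1=(k-s)+i+j+1$, fact (i) gives (12), except when $s=k$ and the run is special.

*The remaining case.* Here $6\le c\le k-1$. Some run of $k-2$ terraces has length at most $k$, so $\rho-1\le3/(k-2)$. Therefore
$$2g(u-v)=a-c=(\rho-1)c<4 .$$
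Together with $a\ge k+1$, this forces $\rho=(v+1)/v$ and $k=2v+1$.

For such a staircase we choose $s=n=k-2$ instead. Every run now has $c\le2v-1$. It is therefore not special, and has $a\le k$ by (iii). Case 2 covers $c<s$.

If $c=s$, then $w=k$ and $a\in\{k-1,k\}$, and (12) reads $D\ge(k-a+1)f$. For $a=k$, fact (i) gives $D\ge1$. For $a=k-1$, exactly one terrace has length 2, say the $p$-th, and direct substitution gives $D=2p-2$. If $p=1$, the other $2v-2$ terraces would form a run of length $2v-2<\rho(2v-2)-1$, contrary to (iii). So $D\ge2$.

This proves (11), and with it Proposition 3. ∎

### 1.4 Barrier of the whole grain

Let $\theta<1$, and let $\mathcal T$ be the family of sets with $F<0$ or $|A|\ge|V|/2$.

**Lemma 4.** *If $M$ is large and $R$ is $M$-regular, every path from $\emptyset$ to $\mathcal T$ has height at least $W$.*

*Proof.* Suppose a path of some length $m$ has height less than $W$. We first make it increasing, by the uncrossing argument of Bienstock and Seymour [7].

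Consider all sequences $\emptyset=X_0,\dots,X_m\in\mathcal T$ with $|X_i\setminus X_{i-1}|\le1$ and $F(X_i)<W$. Choose one that minimizes $\sum F(X_i)$ and, subject to that, $\sum|X_i|$. Then $F(X_{i-1}\cup X_i)\ge F(X_i)$, since otherwise the union could replace $X_i$. By (3), $F(X_{i-1}\cap X_i)\le F(X_{i-1})$. The intersection could thus replace $X_{i-1}$, and minimality gives $X_{i-1}\subset X_i$.

Take $K$ from Proposition 3. Components with fewer than $K$ sites have only finitely many possible energies. So for large $R$, the set $X_m$ has a component with at least $K$ sites or with $F\le0$.

Let $X_t$ be the first set with such a component $C$. Then $|C|\le4K$. For $i\le t$, the components of $X_i$ outside $C$ have positive energy, so $F(X_i\cap C)<W$. After repetitions are deleted, the sets $X_i\cap C$ form an increasing path from $\emptyset$ to $C$. By Lemma 2 this path lies in a model domain, which contradicts Proposition 3. ∎

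Together with Section 1.2, this proves Theorem 1(a). The next result shows that some sizes must be excluded.

**Proposition 5.** *For the disk and $\theta\le1/4$, infinitely many integer radii have a barrier of at most*
$$2J\big(W_d-1+\sqrt{2\theta}\big)<\Gamma(h).$$
*In particular the barrier has no limit as $R\to\infty$.*

*Proof.* Let $m=\lfloor L-\sqrt L\rfloor$, and take $R=(m-1)R_0$, where $N_0^2-2R_0^2=-1$ and $R_0$ is large. In Cartesian coordinates, the diagonal facet lies on $x+y=(m-1)N_0$ and is given by $|x-y|\le m-1$. It has exactly $m$ sites.

Follow the diagonal path for $m$ rows. By (2), its height so far is $\varphi(m)\le L-1+L^{-1/2}$.

Row $m+1$ has the same length as row $m$. Add it from the right. Its first site has degree 3, so the energy reaches only $\varphi(m+1)-1$.

A droplet with $n\ge m+1$ rows now has perimeter $2n$ and $n(n+1)/2+m$ sites. Starting the next row brings $F$ to
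$$\varphi(n)+1-\theta(m+1)\le W_d-1+\sqrt{2\theta}.$$
This bound also dominates the earlier values. It is less than $L-\theta\le W$, because $9\theta/8+\sqrt{2\theta}<1$. ∎

### 1.5 Mean value and variance of the switching time

To pass from the barrier to the lifetime, we must rule out other deep wells. The *depth* of a state is the least rise in $F$ needed to reach a state of strictly lower energy.

**Lemma 6.** *Let $\theta<2$, let $M$ be large, and let $R$ be $M$-regular. Every $A\ne\emptyset,V$ has depth at most $2-\theta$.*

*Proof.* A free addition lowers $F$, so assume there is none. Suppose $A$ has a component other than an isolated tip. Then it has a boundary edge that does not touch a tip. Centre a box of radius $2L+4$ on that edge, and identify $V$ there with a model domain $U$. Let $C$ be the component of $A$ within the box that touches the edge.

A site with two neighbours in $C$ belongs to $C$. So, of two vertically adjacent maximal horizontal segments of $C$, the upper one consists of all sites of $U$ directly above the lower one. Hence $C=Q\cap U$ for a rectangle $Q$.

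Suppose more than $L$ boundary edges cross one side of $Q$ within the box. Add their outer endpoints in order. The first costs at most $2-\theta$, the others are free, and the total change is negative. We are then done.

Otherwise $C$ is small, as we now check. Apart from the tip, $U$ is invariant under steps down and to the left. So the central edge forces the left side or the bottom side of $Q$ to lie within distance $L+1$ of the centre. If the left side does, $C$ has at most $L+1$ rows, and the bottom side does too. If the bottom side does, $C$ has at most $L$ columns, and the left side does too. Thus $C$ is a component of $A$, and its bottom row has $\ell\le L$ sites.

Remove that row from right to left. No removal increases the perimeter, and the last lowers it by at least 2. So $F$ rises by at most $\theta(\ell-1)\le2-\theta$, and ends no higher than it began.

Repeating the argument, we either lower $F$ strictly or arrive, at equal energy, at a possibly empty set of isolated tips. If $\theta<1$, that set is nonempty, because a single row has positive energy. Removing a tip then lowers $F$. If $\theta\ge1$, the axial path lowers $F$ after a rise of at most $W_a=2-\theta$. ∎

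We use the recurrence theorem of Manzo, Nardi, Olivieri and Scoppola [8, Theorem 3.1], which passes to continuous time by Poissonization:

> For a finite Metropolis chain, suppose that every state outside a set $\mathcal X$ can reach a state of strictly lower energy $H$ by rising at most $E$. Then, for every $\varepsilon>0$, the probability of avoiding $\mathcal X$ for a time $e^{(E+\varepsilon)/T}$ tends to 0 as $T\to0$, uniformly in the initial state.

For $\theta<2$, Section 1.2 and Lemma 6 allow $\mathcal X=\{V\}$ and $E=\Gamma$. Iterating over time intervals gives
$$\limsup_{T\to0}T\ln\langle\tau\rangle\le\Gamma.\tag{13}$$
For $\theta\ge2$, every state other than $V$ admits an addition at rate 1. From $\emptyset$ take an end of the top row, and otherwise take any site adjacent to $A$. So $\langle\tau\rangle$ is bounded and (13) still holds.

In the other direction, there is a $C=C(V)$ such that
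$$\mathbb P(\tau\le t)\le C\,t\,e^{-\Gamma/T}\qquad\text{for all }t>0.\tag{14}$$

- For $\theta\ge2$ this holds because all rates are at most 1.
- For $1\le\theta<2$, the first site other than a tip to flip raises $F$ by at least $2-\theta$.
- For $\theta<1$, Lemma 4 shows that the chain must jump from some $A$ with $F(A)<W$ to some $A'$ with $F(A')\ge W$. By reversibility, the probability of being at $A$ at any given time is at most $e^{-2JF(A)/T}$. So the expected number of jumps from $A$ to $A'$ by time $t$ is at most $te^{-\Gamma/T}$.

The mean $\langle\tau\rangle$ is determined by a finite linear system. By Cramer's rule it is a ratio of two finite sums of terms $c_ie^{-E_i/T}$. Hence $\langle\tau\rangle\sim\kappa e^{\gamma/T}$ for some $\kappa>0$ and some $\gamma$. By (13) and (14), $\gamma=\Gamma$.

Put $Y=\tau/\langle\tau\rangle$. For small $T$, (14) gives $\mathbb P(Y\le y)\le C'y$, and Markov's inequality gives $\mathbb P(Y\ge y)\le1/y$. So $\ln Y$ has uniformly exponential tails, which proves Theorem 1(b).

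In these grains, therefore, $\langle\ln\tau\rangle$ diverges as $T\to0$ when $h<2J$, but the variance of $\ln\tau$ does not.

### 1.6 Distribution of $\ln\tau$ and stretched exponent

Let $\theta<1$, so that $W>2-\theta$. We use the usual renewal argument of the pathwise approach [2, 8]. Put $q(t)=\mathbb P(\tau>t)$.

The dynamics is attractive and starts from the minimal state, so $q(t+t')\le q(t)q(t')$.

For the reverse bound, apply the recurrence theorem with $\mathcal X=\{\emptyset,V\}$ and $E=2J(2-\theta)$. It gives a time $S=o(\langle\tau\rangle)$ within which the chain visits $\mathcal X$ with probability $1-o(1)$, from any state. The strong Markov property at the first visit to $\emptyset$ after time $t$ yields
$$q(t+t')\ge\big(q(t+S)-o(1)\big)\,q(t').$$

The laws of $Y$ are tight on $(0,\infty)$. By the two inequalities, every limit law has a multiplicative tail and is therefore exponential. The bound $q(2n\langle\tau\rangle)\le2^{-n}$ gives uniform integrability, so the limit has mean 1.

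Thus $\ln Y$ converges to the Gumbel law with density $e^{x-e^x}$. Its moments converge too, by the tail bounds of Section 1.5, and the limiting variance is $\pi^2/6$. This proves Theorem 1(c). ∎

In the form $1-\exp(-(\tau/\tau_0)^\beta)$ fitted in [1], the limit law for $h<J$ has $\beta=1$.

## 2 Switching field

Now let the field be $h(t)=\nu t$, and let $H_{sw}$ be its value when the magnetization first becomes nonnegative.

By (1), $\Gamma$ is piecewise linear and decreases strictly from $\infty$ to $0$ on $(0,2J)$. It is continuous except at the fields $h=J/b$, $b=1,2,\dots$. There it drops from $4Jb$ to $4Jb-2J/b$. For $E>0$ put
$$h_E=\inf\{h:\Gamma(h)\le E\}.$$

**Theorem 7.** *Given $E,\varepsilon>0$, there is an $M$ such that the following holds for every $M$-regular $R$. If $T\to0$ and $T\ln(1/\nu)\to E$, then*
$$\mathbb P\big(|H_{sw}-h_E|\le2\varepsilon\big)\to1 .$$

*Proof.* We may assume that $h_\pm=h_E\pm\varepsilon$ lie in $(0,2J)$. Then $\Gamma(h_-)>E>\Gamma(h_+)$. Choose $M$ large enough for both fields. The Metropolis dynamics admits a coupling that is monotone in the field and in the initial state.

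Until time $h_-/\nu$, the process lies below the process in the constant field $h_-$. By (14), it has switched by then with probability at most $C(h_-/\nu)e^{-\Gamma(h_-)/T}$, which tends to 0.

After time $h_+/\nu$, it lies above a process started from $\emptyset$ in the constant field $h_+$. By Theorem 1(b) and Markov's inequality, that process survives a further time $\varepsilon/\nu$ with probability $O(\nu e^{\Gamma(h_+)/T})$, which also tends to 0. ∎

The switching field therefore collapses onto a function of the single variable $E=T\ln(1/\nu)$. This master curve is piecewise linear, unlike the power law fitted in [1]. It starts at $2J$ and behaves like $4J^2/E$ for large $E$. For each $b\ge1$ it has the plateau
$$h_E=J/b\qquad\text{for}\qquad4Jb-2J/b\le E\le4Jb .$$

## 3 Conclusion

For almost all large sizes, every smooth strictly convex Ising grain has the activation energy (1). The optimal reversal path starts at a kink of the boundary. It is a square droplet at the end of an axial row or a triangular droplet at the end of a diagonal facet, depending on the field. The formula determines the strong field threshold $h^*=2J$ and the limiting master curve, and it leads to a Gumbel law for $\ln\tau$ when $h<J$.

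The results concern the limit $T\to0$ at a fixed large size. The constant $M$ comes from a compactness argument, so we do not claim that the 2821-site disk of [1] is covered. Three questions remain open: the value of the prefactor $\kappa$, the limit law of $\tau$ for $h\ge J$, and the exact barrier at irregular sizes.

## References

[1] R. Mélin, *Magnetic field relaxation in ferromagnetic Ising systems*, arXiv:cond-mat/9603026.

[2] E. J. Neves and R. H. Schonmann, *Critical droplets and metastability for a Glauber dynamics at very low temperatures*, Commun. Math. Phys. 137 (1991) 209.

[3] A. Bovier and F. Manzo, *Metastability in Glauber dynamics in the low-temperature limit: beyond exponential asymptotics*, J. Stat. Phys. 107 (2002) 757.

[4] E. N. M. Cirillo and J. L. Lebowitz, *Metastability in the two-dimensional Ising model with free boundary conditions*, J. Stat. Phys. 90 (1998) 211.

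[5] H. L. Richards, M. Kolesik, P.-A. Lindgård, P. A. Rikvold and M. A. Novotny, *Effects of boundary conditions on magnetization switching in kinetic Ising models of nanoscale ferromagnets*, Phys. Rev. B 55 (1997) 11521.

[6] B. Bollobás and I. Leader, *Edge-isoperimetric inequalities in the grid*, Combinatorica 11 (1991) 299.

[7] D. Bienstock and P. Seymour, *Monotonicity in graph searching*, J. Algorithms 12 (1991) 239.

[8] F. Manzo, F. R. Nardi, E. Olivieri and E. Scoppola, *On the essential features of metastability: tunnelling time and critical configurations*, J. Stat. Phys. 115 (2004) 591.
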